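\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\CTK}{\mathsf{CTK}^{\mathit{rest}}_{\forall}}
\newcommand{\CTR}{\mathsf{CTR}^{\mathit{rest}}_{\forall}}
\newcommand{\Num}{\mathtt{Num}}
\newcommand{\Succ}{\mathtt{Succ}}
\newcommand{\Zero}{\mathtt{Zero}}
\newcommand{\qstart}{\mathtt{start}}
\newcommand{\qstop}{\mathtt{stop}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Rgrow}{R_{\mathrm{grow}}}
\newcommand{\Rrestart}{R_{\mathrm{restart}}}
\newcommand{\Rpull}{R_{\mathrm{pull}}}
\newcommand{\Rinit}{R_{\mathrm{init}}}
\newcommand{\Rinc}{R_{\mathrm{inc}}}
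\newcommand{\Rdec}{R_{\mathrm{dec}}}
\newcommand{\Rtest}{R_{\mathrm{test}}}

\title{Restricted Chase Termination:\\ A Short Proof of $\Pi^1_1$-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The restricted chase adds facts to a database until a set of existential rules is satisfied. Carral, Gerlach, Larroque, and Thomazo proved that deciding whether all its fair executions are finite is $\Pi^1_1$-complete, both for a given database and for all databases. We give a short proof of both results with one reduction and one correctness argument. The reduction has two rules with existential quantifiers. It works in rounds, each of which computes on fresh nulls and passes a single number to the next. As a result, the structure of the database never has to be analysed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The chase is the standard way to build a universal model of a knowledge base (KB), that is, of a database together with a set of existential rules. Its \emph{restricted} variant applies a rule only where the rule is not yet satisfied, so termination may depend on the order of applications. That order must be \emph{fair}: no violation of a rule may persist forever. Carral, Gerlach, Larroque, and Thomazo~\cite{CGLT} proved that the following two classes are $\Pi^1_1$-complete:
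\begin{itemize}
\item $\CTK$, the KBs on which every fair execution of the restricted chase is finite;
\item $\CTR$, the rule sets that have this property with every database.
\end{itemize}
This paper gives a simpler proof of their result. Like theirs, it uses the \emph{emergency brake} of Kr\"otzsch, Marx, and Rudolph~\cite{KMR}.

\begin{example}
\label{ex:brake}
Take the database $\{\Num(c,b),\Succ(c,b)\}$ and the rules
\begin{align*}
\Num(x,w)\wedge\Succ(x,w)&\to\exists y.\ \Succ(x,y)\wedge\Num(y,w)\wedge\Succ(y,w),\\
\Num(x,w)\wedge\Succ(x,w)&\to\Num(w,w)\wedge\Succ(w,w).
\end{align*}
The first rule can grow a $\Succ$-path of any length from $c$. Fairness eventually forces an application of the second rule, which ``pulls the brake'' $b$. From then on, $b$ is a witness for $y$ at every point of the path, and the chase stops.
\end{example}

A brake thus supplies an arbitrarily long, but finite, initial segment of the natural numbers. On such a segment, datalog rules can run a counter machine. Whenever the machine produces an output, we let the chase open a new \emph{round}, with a fresh brake and a fresh zero, in which this output is the input. An infinite fair execution then corresponds to an infinite sequence of numbers, each an output of the machine on the previous one. The absence of such a sequence is a well-foundedness property, and it is $\Pi^1_1$-hard.

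The most involved part of~\cite{CGLT} deals with databases that do not properly encode a machine configuration. Here such databases need no separate treatment. A round opened by the chase has a well-formed segment, so its outputs are well-defined numbers even if its input is not. All later rounds therefore compute correctly, and well-foundedness does not depend on the number from which they start.

Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:related} compares the proof with earlier work. Section~\ref{sec:kb} contains the reduction and the result for KBs. The result for rule sets follows in a few lines in Section~\ref{sec:rs}, and Section~\ref{sec:open} lists what the reduction leaves open.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{First-Order Logic}
We use the setting of~\cite{CGLT}. A \emph{term} is a variable, a constant, or a null, and a \emph{fact} is an atom without variables. A \emph{rule} is a sentence $\forall\vec x,\vec y.\ B[\vec x,\vec y]\to\exists\vec z.\ H[\vec y,\vec z]$, where the \emph{body} $B$ and the non-empty \emph{head} $H$ are conjunctions of atoms without nulls. It is a \emph{datalog} rule if $\vec z$ is empty. We leave universal quantifiers implicit and identify conjunctions with sets of atoms. A KB $\langle\Sigma,D\rangle$ consists of a finite set $\Sigma$ of rules and a \emph{database} $D$, which is a finite set of facts in which no null occurs.

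\paragraph{The Chase}
A \emph{trigger} consists of a rule $B\to\exists\vec z.\,H$ and a map $\sigma$ from its universal variables to constants and nulls. It is \emph{loaded} for a fact set $F$ if $\sigma(B)\subseteq F$, and \emph{obsolete} for $F$ if $\sigma'(H)\subseteq F$ for some extension $\sigma'$ of $\sigma$ to $\vec z$. Both properties persist when $F$ grows. A trigger is \emph{active} if it is loaded and not obsolete. To \emph{apply} it is to add $\sigma'(H)$, where $\sigma'$ extends $\sigma$ by sending $\vec z$ to distinct fresh nulls.

\begin{definition}
A \emph{derivation} for $\langle\Sigma,D\rangle$ is a finite or infinite sequence $F_0,F_1,\dots$ in which $F_0=D$ and each $F_{j+1}$ results from $F_j$ by applying a trigger of a rule of $\Sigma$ that is active for $F_j$. A \emph{chase sequence} is a derivation that is \emph{fair}: each trigger of a rule of $\Sigma$ that is loaded for some $F_i$ is obsolete for some $F_j$.
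\end{definition}

Thus $\langle\Sigma,D\rangle\in\CTK$ if this KB has no infinite chase sequence, and $\Sigma\in\CTR$ if $\langle\Sigma,D\rangle\in\CTK$ for all databases $D$.

\paragraph{Counter Machines}
Our machines are non-deterministic, and they read their input by counting it down.

\begin{definition}
A \emph{machine} $M$ has counters $0,\dots,k$ with $k\ge1$, a finite set of states that includes $\qstart$ and $\qstop$, and a finite set of \emph{instructions} $\langle p,\mathit{op},i,q\rangle$. A \emph{configuration} $\langle p,n_0,\dots,n_k\rangle$ lists a state and a natural number for each counter. The instruction $\langle p,\mathit{op},i,q\rangle$ changes the state from $p$ to $q$ and acts on counter $i$ as follows:
\begin{itemize}
\item if $\mathit{op}=\mathrm{inc}$, it adds $1$ to $n_i$; such instructions are allowed only for $i\ge1$;
\item if $\mathit{op}=\mathrm{dec}$, it requires $n_i>0$ and subtracts $1$ from $n_i$;
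\item if $\mathit{op}=\mathrm{test}$, it requires $n_i=0$.
\end{itemize}
We write $m\rhd n$ if some configuration $\langle\qstop,n_0,\dots,n_k\rangle$ with $n_1=n$ is reachable from $\langle\qstart,m,0,\dots,0\rangle$. A \emph{chain} of $M$ is an infinite sequence $m_0\rhd m_1\rhd m_2\rhd\cdots$.
\end{definition}

\paragraph{Computability Theory}
A set is in $\Pi^1_1$ if it is definable by a formula $\forall g.\,\varphi$, where $g$ ranges over functions $\nat\to\nat$ and $\varphi$ is arithmetical. Hardness refers to computable many-one reductions. Apart from K\"onig's lemma, we use two textbook results.
\begin{itemize}
\item \emph{Kleene's normal form} \cite[Chapter~16]{Rogers}. For each $\Pi^1_1$ set $A\subseteq\nat$ there are prefix-closed sets $T_e\subseteq\nat^*$, with $u\in T_e$ decidable given $e$ and $u$, such that $e\in A$ if and only if the tree $T_e$ has no infinite branch.
\item \emph{Universality of counter programs} \cite{SS,Minsky}. From an index of a partial computable function $f\colon\nat^2\to\nat$, one can compute a deterministic program, made of instructions as above on counters $1,\dots,k$ for some $k\geq 2$, with the following property. Started on the values $m,j,0,\dots,0$, it reaches its final state exactly when $f(m,j)$ is defined, and counter $1$ then holds $f(m,j)$.
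\end{itemize}

\begin{lemma}
\label{lem:source}
For each $\Pi^1_1$ set $A\subseteq\nat$ there is a computable map from numbers $e$ to machines $M_e$ such that $M_e$ has no chain if $e\in A$, and has a chain starting with $0$ if $e\notin A$.
\end{lemma}
\begin{proof}
Identify $\nat^*$ with $\nat$ by a computable bijection that sends the empty sequence to $0$. Let $f_e(u,j)$ be the sequence $u\cdot j$ if it belongs to $T_e$, and undefined otherwise. The machine $M_e$ moves the content of counter $0$ to counter $1$, increments counter $2$ any number of times, and runs a program for $f_e$ with final state $\qstop$. Hence $u\rhd v$ if and only if $v\in T_e$ and $v$ extends $u$ by one entry. As $T_e$ is prefix-closed, every chain determines an infinite branch. Conversely, the finite prefixes of an infinite branch form a chain starting with $0$.
\end{proof}

\section{Related Work}
\label{sec:related}

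\paragraph{Chase Termination in the General Case}
Deutsch, Nash, and Remmel~\cite{DNR} proved that termination on a given database is undecidable, and Gogacz and Marcinkowski~\cite{GM} did so for termination on all databases.

Carral et al.~\cite{CGLT} proved Theorems~\ref{thm:kb} and~\ref{thm:rs} below; theirs is the only earlier proof we know of. They first reduce well-foundedness of trees to a recurrence problem for Turing machines. They then simulate the machine on a grid, which is built by seven schemata of rules with existential quantifiers. Each row is copied from the previous one, so defects of the database propagate. For rule sets, they therefore need a second recurrence problem, over arbitrary starting configurations. They also need a description of malformed rows as ``bow ties'', and a proof that the number of configurations encoded by successive bow ties stabilises.

We keep three of their ideas: creating brakes during the chase, pulling each brake only after the next one exists, and extracting an infinite path with K\"onig's lemma. The difference is that only one number passes from a brake to the next, and that this number is written on fresh nulls. This removes both recurrence problems, the grid, the bow ties, and the stabilisation argument. No result of~\cite{CGLT} is used.

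\paragraph{Origins of the Other Ingredients}
The brake of~\cite{KMR} appears in Example~\ref{ex:brake} in a form close to a two-rule example of Gogacz, Marcinkowski, and Pieris \cite[Example~B.1]{GMP}; see also \cite[Example~2]{GLMO}. Gogacz and Marcinkowski~\cite{GM} already run a counter machine with datalog rules along a path of nulls. In their construction, recently adapted by Larroque and Mani\`ere~\cite{LM}, each null acts as the zero of its own computation, and configurations are coded by products of prime powers. We use instead the classical translation of each instruction into one Horn clause; see \cite[Section~2.1]{BGG}. The connection between fairness, unbounded choice, and $\Pi^1_1$ is well known in program verification~\cite{AP,Harel}.

\section{Knowledge Base Termination}
\label{sec:kb}

\begin{theorem}[Carral et al.~\cite{CGLT}]
\label{thm:kb}
$\CTK$ is $\Pi^1_1$-complete.
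\end{theorem}

The upper bound is Lemma~\ref{lem:mem} and the lower bound is Lemma~\ref{lem:hard}.

\begin{lemma}
\label{lem:mem}
$\CTK$ is in $\Pi^1_1$.
\end{lemma}
\begin{proof}
Number the finite fact sets effectively, so that each $g\colon\nat\to\nat$ describes a sequence $F_0,F_1,\dots$. It is decidable whether a trigger is loaded or obsolete for a finite fact set, and whether one finite fact set results from another by applying an active trigger of a rule of $\Sigma$. Hence ``$g$ describes an infinite chase sequence for $\langle\Sigma,D\rangle$'' is expressed by an arithmetical formula $\chi(\Sigma,D,g)$. The class is defined by $\forall g.\,\neg\chi(\Sigma,D,g)$.
\end{proof}

\begin{lemma}
\label{lem:hard}
$\CTK$ is $\Pi^1_1$-hard.
\end{lemma}

For the proof, we fix a machine $M$ with counters $0,\dots,k$ and translate it into a rule set $\Sigma_M$.

\paragraph{Schema}
There are three binary predicates. Read $\Num(x,w)$ as ``$x$ is a number of the round with brake $w$'', read $\Succ(x,y)$ as ``$y$ is the successor of $x$'', and read $\Zero(x,y)$ as ``$y$ is the zero of a round with input $x$''. Each state $q$ of $M$ is also a predicate of arity $k+2$, whose arguments are the $k+1$ counters and a brake. A term $x$ is attached to a brake $w$ by the conjunction
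\[
\link(x,w)\ :=\ \Num(x,w)\wedge\Succ(x,w)\wedge\Zero(x,w).
\]
We write $\vec x$ for $x_0,\dots,x_k$, and $\vec x[i\mapsto y]$ for this list with $x_i$ replaced by $y$.

\paragraph{The Reduction}
The set $\Sigma_M$ contains three \emph{control rules}:
\begin{align}
\link(x,w)&\to\exists y.\ \Succ(x,y)\wedge\link(y,w)\tag{$\Rgrow$}\\
\link(x_1,w)\wedge\qstop(\vec x,w)&\to\exists y,w'.\ \Zero(x_1,y)\wedge\link(y,w')\tag{$\Rrestart$}\\
\link(x,w)&\to\link(w,w)\tag{$\Rpull$}
\end{align}
Its remaining rules are the \emph{machine rules}. These are $\Rinit$ and, for each instruction $\langle p,\mathit{op},i,q\rangle$, the matching rule $R_{\mathit{op}}$:
\begin{align}
\Zero(x,y)\wedge\Num(y,w)&\to\qstart(x,y,\dots,y,w)\tag{$\Rinit$}\\
p(\vec x,w)\wedge\Succ(x_i,y)\wedge\Num(y,w)&\to q(\vec x[i\mapsto y],w)\tag{$\Rinc$}\\
p(\vec x,w)\wedge\Succ(y,x_i)&\to q(\vec x[i\mapsto y],w)\tag{$\Rdec$}\\
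p(\vec x,w)\wedge\Zero(y,x_i)&\to q(\vec x,w)\tag{$\Rtest$}
\end{align}
The database does not depend on $M$. With distinct constants $s_0,c_0,b_0$, it is
\[
D_0=\{\Zero(s_0,s_0),\ \Zero(s_0,c_0)\}\cup\link(c_0,b_0).
\]

\paragraph{Correctness of the Reduction}
The second item below concerns all databases, which is why the same argument will also settle rule set termination.

\begin{proposition}
\label{prop:main}
The following hold for every machine $M$.
\begin{enumerate}
\item If $M$ has a chain starting with $0$, then $\langle\Sigma_M,D_0\rangle$ has an infinite chase sequence.
\item If $\langle\Sigma_M,D\rangle$ has an infinite chase sequence for some database $D$, then $M$ has a chain.
\end{enumerate}
\end{proposition}

A trigger of a control rule is \emph{at $(t,b)$} if it maps the $\link$ conjunction in the body to $\link(t,b)$. A term $b$ is \emph{pulled} in $F$ if $\link(b,b)\subseteq F$. Once $b$ is pulled, the machine rules treat it as a number and may derive meaningless configurations with last argument $b$. The next lemma ensures that these never open a new round.

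\begin{lemma}
\label{lem:brake}
If $b$ is pulled in $F$, then no trigger of a control rule at any $(t,b)$ is active for $F$.
\end{lemma}
\begin{proof}
If the trigger is loaded, then $\link(t,b)\subseteq F$. Sending all existential variables to $b$ maps the head into $\link(t,b)\cup\link(b,b)\subseteq F$.
\end{proof}

We first turn a chain into a chase sequence.

\begin{proof}[Proof of Proposition~\ref{prop:main}(1)]
Let $0=m_0\rhd m_1\rhd\cdots$ be a chain. Say that a term $t$ \emph{represents} $0$ in a fact set if the set contains some $\Zero(u,t)$, and that $t$ represents $n+1$ if it contains some $\Succ(u,t)$ where $u$ represents $n$. We build a derivation in rounds $r=0,1,\dots$. At the start of round $r$, there are terms $s_r,c_r,b_r$ such that:
\begin{itemize}
\item $s_r$ represents $m_r$, and the facts $\Zero(s_r,c_r)$ and $\link(c_r,b_r)$ are present;
\item no fact has first argument $b_r$, and only those in $\link(c_r,b_r)$ have first argument $c_r$.
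\end{itemize}
This holds for $r=0$ in $D_0$. For round $r$, fix a computation of $M$ that witnesses $m_r\rhd m_{r+1}$, and let $h$ be the largest counter value in it. Put $d_0=c_r$ and proceed as follows.
\begin{enumerate}
\item For $\ell=0,\dots,h-1$, apply $\Rgrow$ at $(d_\ell,b_r)$ and call the new null $d_{\ell+1}$. Each $d_\ell$ then represents $\ell$.
\item Apply active triggers of machine rules until none is left. This takes finitely many steps, as these rules create no terms.
\item Put $s_{r+1}=d_{m_{r+1}}$ and apply $\Rrestart$ at $(s_{r+1},b_r)$. Call the nulls created for $y$ and $w'$ respectively $c_{r+1}$ and $b_{r+1}$.
\item Apply $\Rpull$ at $(c_r,b_r)$.
\end{enumerate}
Since $c_{r+1}$ and $b_{r+1}$ are fresh in step~3, the two conditions then hold for $r+1$.

\emph{The triggers are loaded.} Only step~3 needs an argument. We claim that, after step~2, each configuration $\langle q,n_0,\dots,n_k\rangle$ of the fixed computation has a corresponding fact $q(t,d_{n_1},\dots,d_{n_k},b_r)$ in which $t$ represents $n_0$. For the first configuration, $\Rinit$ yields $\qstart(s_r,d_0,\dots,d_0,b_r)$. An instruction on a counter $i\ge1$ preserves the claim because the facts $\Zero(s_r,d_0)$, $\Succ(d_\ell,d_{\ell+1})$, and $\Num(d_{\ell+1},b_r)$ are present for all $\ell<h$. An instruction on counter $0$ is a decrement or a test, and preserves the claim by the definition of ``represents''. The last configuration gives the $\qstop$-fact needed in step~3.

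\emph{The triggers are not obsolete.} Before step~4, no $\Num$-fact has first argument $b_r$. This settles step~4. When $\Rgrow$ is applied at $(d_\ell,b_r)$, the only fact $\Succ(d_\ell,u)$ has $u=b_r$. Likewise, when $\Rrestart$ is applied, the only fact $\Zero(s_{r+1},u)$ has $u=b_r$. In both cases, a match of the head would have to send $y$ to $b_r$, and so would need a $\Num$-fact with first argument $b_r$.

\emph{The derivation is fair.} A loaded trigger of a machine rule is obsolete after step~2 of the next round. A loaded trigger of a control rule is at some $(t,b_r)$, because the terms $b_r$ are the only second arguments of $\Num$-facts. Since $b_r$ is pulled from the end of round $r$ onwards, this trigger becomes obsolete by Lemma~\ref{lem:brake}.
\end{proof}

For the converse, fix any database $D$ and an infinite chase sequence $F_0,F_1,\dots$ for $\langle\Sigma_M,D\rangle$, with union $F$. Its nulls are of two kinds.
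\begin{itemize}
\item A \emph{fresh brake} is a null created for $w'$ by applying $\Rrestart$ at some $(t,b)$. We call $t$ its \emph{input} and $b$ its \emph{parent}.
\item A \emph{cell} is a null $c$ created for $y$ by $\Rgrow$ or $\Rrestart$. The same application adds $\link(c,b)$ for exactly one term $b$, and we call $c$ a cell \emph{of} $b$.
\end{itemize}

\begin{lemma}
\label{lem:shape}
The facts about nulls satisfy the following.
\begin{itemize}
\item[(a)] If $\Num(t,b)\in F_j$ and $b$ is a null, then $b$ is a fresh brake. If moreover $b$ is not pulled in $F_j$, then $t$ is a cell of $b$.
\item[(b)] A cell $c$ created by an application at $(t,b)$ is the second argument of exactly one $\Succ$- or $\Zero$-fact in $F$. This fact is $\Succ(t,c)$ if the rule is $\Rgrow$, and $\Zero(t,c)$ if it is $\Rrestart$.
\end{itemize}
\end{lemma}
\begin{proof}
No null occurs in $D$, and only control rules add $\Num$-, $\Succ$-, or $\Zero$-facts.

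(a) The rules $\Rgrow$ and $\Rpull$ copy the second argument of $\Num$ from their bodies, so a null first enters this position as $w'$ in $\Rrestart$. The fact $\Num(t,b)$ is added either when $t$ is created as a cell of $b$, or by $\Rpull$, after which $b$ is pulled.

(b) The head atoms $\Succ(x,y)$ and $\Zero(x_1,y)$ have the cell being created as their second argument. Every other added $\Succ$- or $\Zero$-fact belongs to a $\link$ conjunction. It thus shares its second argument with a $\Num$-fact, and by~(a) that argument is not a cell.
\end{proof}

A \emph{numeral} is a cell of a fresh brake. We give each numeral $c$ a value, in order of creation. If $c$ is created by $\Rrestart$, let $\val(c)=0$. Otherwise $c$ is created by $\Rgrow$ at some $(t,b)$, where $b$ is a fresh brake. By Lemma~\ref{lem:brake}, $b$ is not yet pulled, so $t$ is an earlier numeral by Lemma~\ref{lem:shape}(a). Let $\val(c)=\val(t)+1$. For every cell $c$ of a fresh brake $b$ and every term $t$, Lemma~\ref{lem:shape}(b) now gives
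\begin{align}
\Succ(t,c)\in F&\ \Longrightarrow\ t\text{ is a numeral and }\val(c)=\val(t)+1,\label{eq:succ}\\
\Zero(t,c)\in F&\ \Longrightarrow\ t\text{ is the input of }b\text{ and }\val(c)=0.\label{eq:zero}
\end{align}
These implications hold whether or not $b$ has been pulled. A round can therefore count its input down correctly even after the previous round has ended.

\begin{lemma}
\label{lem:sound}
Let $b$ be a fresh brake whose input $s$ is a numeral. Suppose that $q(t_0,\dots,t_k,b)\in F_j$ for a state $q$, and that $b$ is not pulled in $F_j$. Then $t_0,\dots,t_k$ are numerals, and $\langle q,\val(t_0),\dots,\val(t_k)\rangle$ is reachable in $M$ from $\langle\qstart,\val(s),0,\dots,0\rangle$.
\end{lemma}
\begin{proof}
We use induction on $j$. The fact contains the null $b$, so it was added by applying a machine rule to some $F_{j'}$ with $j'<j$, in which $b$ is not pulled either. Let $u$ be the image of $y$ in this application.

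If the rule is $\Rinit$, the body facts are $\Zero(t_0,u)$ and $\Num(u,b)$, and $t_1=\dots=t_k=u$. By Lemma~\ref{lem:shape}(a), $u$ is a cell of $b$. By~\eqref{eq:zero}, $t_0=s$ and $\val(u)=0$, as required.

Otherwise the rule comes from an instruction $\langle p,\mathit{op},i,q\rangle$, and the induction hypothesis applies to the body fact $p(v_0,\dots,v_k,b)$. In particular, $v_i$ is a numeral.
\begin{itemize}
\item For $\Rinc$, the fact $\Num(u,b)$ makes $u$ a numeral by Lemma~\ref{lem:shape}(a). Then $\Succ(v_i,u)$ and~\eqref{eq:succ} give $\val(u)=\val(v_i)+1$.
\item For $\Rdec$, the fact $\Succ(u,v_i)$ and~\eqref{eq:succ} show that $u$ is a numeral and $\val(v_i)=\val(u)+1$.
\item For $\Rtest$, the fact $\Zero(u,v_i)$ and~\eqref{eq:zero} give $\val(v_i)=0$.
\end{itemize}
In each case the instruction can be executed, and it leads to $\langle q,\val(t_0),\dots,\val(t_k)\rangle$.
\end{proof}

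\begin{proof}[Proof of Proposition~\ref{prop:main}(2)]
Call the constants of $D$ and the fresh brakes \emph{nodes}. The rules contain no constants, so by Lemma~\ref{lem:shape}(a) every application of a control rule is at some $(t,b)$ where $b$ is a node. We charge the application to $b$. A fresh brake is created after its parent, so the parent relation makes the nodes a forest whose roots are the finitely many constants of $D$.

Each node $b$ is charged finitely often. Indeed, if a control rule is applied at $(t,b)$, then the trigger of $\Rpull$ at $(t,b)$ is loaded. By fairness, $b$ is pulled in some $F_j$, and by Lemma~\ref{lem:brake} it is never charged afterwards. In particular, each node has finitely many children.

Every step of the chase adds a new fact, and there are only finitely many facts over finitely many terms and predicates. Hence infinitely many nulls are created, so control rules are applied infinitely often, and the forest is infinite. By K\"onig's lemma, it has an infinite path. Dropping the root, we obtain fresh brakes $b_1,b_2,\dots$ such that each $b_{r+1}$ is created by applying $\Rrestart$ at some $(t_r,b_r)$.

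By Lemma~\ref{lem:brake}, $b_r$ is not pulled when this application takes place. So $t_r$ is a numeral for every $r\ge1$, by Lemma~\ref{lem:shape}(a). For $r\ge2$, the input of $b_r$ is the numeral $t_{r-1}$. Lemma~\ref{lem:sound} therefore applies to the $\qstop$-fact used to create $b_{r+1}$, in which counter $1$ holds $t_r$. It yields $\val(t_{r-1})\rhd\val(t_r)$. Thus $\val(t_1),\val(t_2),\dots$ is a chain of $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Let $A$ be a $\Pi^1_1$ set, and take the machines $M_e$ of Lemma~\ref{lem:source}. By Proposition~\ref{prop:main},
\begin{equation}
\label{eq:both}
e\in A\ \Longrightarrow\ \Sigma_{M_e}\in\CTR\ \Longrightarrow\ \langle\Sigma_{M_e},D_0\rangle\in\CTK\ \Longrightarrow\ e\in A.
\end{equation}
The first implication uses item~(2), the second holds by definition, and the third uses item~(1). Hence the computable map $e\mapsto\langle\Sigma_{M_e},D_0\rangle$ reduces $A$ to $\CTK$.
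\end{proof}

\section{Rule Set Termination}
\label{sec:rs}

\begin{theorem}[Carral et al.~\cite{CGLT}]
\label{thm:rs}
$\CTR$ is $\Pi^1_1$-complete.
\end{theorem}
\begin{proof}
With $\chi$ as in the proof of Lemma~\ref{lem:mem}, the class is defined by $\forall g.\,\forall D.\,\neg\chi(\Sigma,D,g)$. Databases are coded by numbers, so this is a $\Pi^1_1$ formula. For hardness, the statements in~\eqref{eq:both} are all equivalent, so $e\mapsto\Sigma_{M_e}$ reduces $A$ to $\CTR$.
\end{proof}

The proof shows that both lower bounds hold for constant-free rule sets in which all but two rules are datalog. For KBs, the database can be fixed to the five facts of $D_0$.

\section{Open Problems}
\label{sec:open}

Carral et al.~\cite{CGLT} ask how hard the two problems are for single-head rules, and how hard they are for guarded rules, in which one body atom contains all universal variables. Termination on all databases is decidable for rules that are both guarded and single-head~\cite{GMP}, and for linear multi-head rules~\cite{GLMO}. Our reduction answers neither question, although every rule of $\Sigma_M$ has one of the two properties: the control rules are guarded, and the machine rules are single-head. To adapt it to guarded rules, one would need another way to check $m\rhd n$ between consecutive rounds.

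\end{document}
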